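\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{qn}{Question}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tx}{T^{\times}}

\title{Undecidability of the vanishing cycle problem and a profinitely dense monodromy group of infinite index in $\Mod(\Sigma_g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth ample curve on a smooth projective surface $X$. Donaldson asked which simple closed curves on $C$ are vanishing cycles. We show that in general this question has no algorithmic answer. If $X$ is a product of two curves of genus at least two, then for every sufficiently high power of an ample line bundle the set of vanishing cycles is not computable, and the monodromy group has unsolvable conjugacy problem. We also show that the $\pi_1$ obstruction to finite index monodromy can be invisible in all finite quotients. There is a very ample linear system whose monodromy group has infinite index in the mapping class group, yet surjects onto every finite quotient of it and onto its quotient by every term of the Johnson filtration.
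\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex projective surface with an ample line bundle $\LL$. For a section $f$ of $\LL$ we write $C_f$ for its zero locus. The smooth members of $|\LL|$ form a surface bundle over a Zariski open set $U(X,\LL)\subseteq|\LL|$. Fix such a member $C$, and let $\Gamma(X,\LL)\subseteq\Mod(C)$ be the monodromy group of this bundle. A simple closed curve on $C$ is a \emph{vanishing cycle} if it is pinched to a point along some path in $U(X,\LL)$ that ends at a curve with a single node. Donaldson \cite{D} asked for a description of the vanishing cycles.

When $X$ is simply connected and $\LL$ is sufficiently ample, Banerjee and Salter \cite{BS2} give a complete answer: a nonseparating curve is a vanishing cycle exactly when a certain winding number is zero. In general, Banerjee \cite{Ban} showed that $\pi_1(X)$ imposes further constraints, which can force $\Gamma(X,\LL)$ to have infinite index. It is natural to hope that these constraints, together with winding numbers, still give a criterion that can be checked. We prove that no such criterion exists.

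Recall that $\LL$ is \emph{$k$-jet ample} if $H^0(X,\LL)$ surjects onto $\LL/\mm_1^{k_1}\cdots\mm_n^{k_n}\LL$ for all maximal ideals $\mm_i$ of distinct points and all $k_i$ with $\sum k_i\le k+1$. A tensor product of $k$ very ample bundles is $k$-jet ample. We prove the following two theorems.

\begin{thm}\label{undecidable}
Suppose that $\pi_1(X)$ is a direct product of two groups, each of which surjects onto the free group $F_2$. For example, $X$ may be any product of two curves of genus at least two. Let $\LL$ be ample, let $r$ be sufficiently large, and let $C$ be a smooth member of $|\LL^{\otimes r}|$. Then no algorithm decides whether a simple closed curve $c\subseteq C$ is a vanishing cycle. This remains true if $c$ is promised to be nonseparating, to be null-homotopic in $X$, and to satisfy $T_c\in\Gamma(X,\LL^{\otimes r})$.
\end{thm}

Here $X$, $r$ and $C$ are fixed, and the only input is $c$, given as a word in generators of $\pi_1(C)$. For a product of curves the word and conjugacy problems in $\pi_1(X)$ are solvable, so the difficulty does not lie in deciding whether $c$ is null-homotopic in $X$.

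We call a line bundle \emph{primitive} if its first Chern class defines a surjection $H_2(X,\ZZ)\to\ZZ$. Let $J_k\subseteq\Mod(C)$ be the $k$th term of the Johnson filtration.

\begin{thm}\label{dense}
Let $\LL$ be $8$-jet ample, and suppose that $K_X\otimes\LL$ is primitive.
\begin{enumerate}
\item If $\pi_1(X)$ has no nontrivial finite quotient, then $\Gamma(X,\LL)$ surjects onto every finite quotient of $\Mod(C)$.
\item If $H_1(X,\ZZ)=0$, then $\Gamma(X,\LL)$ surjects onto $\Mod(C)/J_k$ for every $k$.
\item If $\pi_1(X)$ is infinite, then $\Gamma(X,\LL)$ has infinite index in $\Mod(C)$.
\end{enumerate}
\end{thm}

These theorems produce algebraic monodromy groups with unexpected properties.

\begin{cor}\label{cor1}
In the situation of Theorem \ref{undecidable}, the following hold.
\begin{enumerate}
\item The group $\Gamma(X,\LL^{\otimes r})$ has unsolvable conjugacy problem.
\item Fix a Lefschetz pencil through $C$. No computable function of the length of a vanishing cycle $c$ bounds the number of Picard--Lefschetz twists of the pencil needed to carry a fixed vanishing cycle to $c$.
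\item There is a nonseparating curve $c$ which is not a vanishing cycle, although in each finite quotient of $\Mod(C)$ the twist $T_c$ has the same image as the twist about some vanishing cycle.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor2}
There are a smooth projective surface $X$ and a very ample line bundle $\LL$ such that $\Gamma(X,\LL)$ has infinite index in $\Mod(C)$, but surjects onto every finite quotient of $\Mod(C)$ and onto $\Mod(C)/J_k$ for every $k$.
\end{cor}

Thus every connected finite \'etale cover of the moduli stack of curves stays connected when pulled back to $U(X,\LL)$, although the topological monodromy has infinite index. Corollary \ref{cor2} uses the surfaces constructed in the recent preprint of Hu and Wu \cite{HW}. Nothing else in the paper depends on that preprint.

\subsection{Vanishing cycles and the generation problem}
We will use the following standard consequence of the irreducibility of the discriminant and of Zariski's theorem on general lines; see \cite[Chapter 3]{V} and \cite[Section 1.1]{Ban}.

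\begin{prop}\label{orbit}
If $\LL$ is very ample, the vanishing cycles form a single orbit of $\Gamma(X,\LL)$. This group is generated by the Dehn twists about the finitely many vanishing cycles of a Lefschetz pencil, taken along a distinguished system of paths.
\end{prop}

In particular one can list all vanishing cycles. Theorem \ref{undecidable} says that one cannot list the other curves.

The reason is as follows. If $\LL$ is sufficiently ample and $c$ is a vanishing cycle, then $\pi_1(C\setminus c)$ surjects onto $\pi_1(X)$. By a theorem of Miller \cite{M1}, which rests on the fibre products of Mihailova \cite{Mi}, it is undecidable whether a finite set generates $F_2\times F_2$. Two things are needed to connect these facts.

The first is a converse, which says that suitable curves whose complement carries $\pi_1(X)$ really are vanishing cycles. This is Theorem \ref{criterion}. It comes from Lemma \ref{pushlem}, the geometric core of the paper, which also gives Theorem \ref{dense}.

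The second is a supply of curves, on one fixed surface $C$, whose complements carry prescribed subgroups of $\pi_1(X)$. There is a homological restriction here. If $c$ is null-homotopic in $X$, then the subgroup carried by $C\setminus c$ must support the class of $C$ in $H_2(\pi_1(X))$. Sections \ref{normal} and \ref{undec} deal with this.

\subsection{Earlier work and an open question}
Donaldson's question has been answered for toric surfaces by Cr\'etois--Lang \cite{CL} and Salter \cite{S}, for isolated plane curve singularities by Portilla Cuadrado--Salter \cite{PS}, and for complete intersections and simply connected surfaces by Banerjee--Salter \cite{BS1,BS2}. Much of this work relies on the theory of framed mapping class groups of Calderon--Salter \cite{CS}. In all of these cases the answer is effective.

For surfaces that are not simply connected, \cite{Ban} shows that the monodromy group has infinite index if $H^1(X,\mathbb{Q})\neq0$ or if $\pi_1(X)$ is infinite and torsion-free. It also shows that, for fixed $k$ and $r\gg k$, the image of $\Gamma(X,\LL^{\otimes r})$ modulo $J_k$ is large. Theorem \ref{dense} treats all $k$ with a single line bundle, and treats all finite quotients as well.

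Several of our tools are borrowed. Planting a singularity in a linear system is the method of \cite{Ban,BS2}. Obtaining Dehn twists from subgroups that push a boundary component is an idea of \cite{S}. Proposition \ref{stable} is due to Livingston \cite{L} and Zimmermann \cite{Z}; see also \cite{DT}. Fibre products were used by Bridson--Llosa Isenrich \cite{BL} to prove undecidability results for K\"ahler groups, and Irmer \cite{I} proved that finding simple curves in normal subgroups of surface groups is undecidable.

Since the twists about the curves in Theorem \ref{undecidable} all lie in the monodromy group, recognising vanishing cycles is not the same as recognising monodromy. We do not settle the second problem.

\begin{qn}
Let $X$ be a product of two curves of genus at least two, and let $r\gg0$. Is membership in $\Gamma(X,\LL^{\otimes r})$ decidable?
\end{qn}

\section{A genus two subsurface and two obstructions}\label{obstructions}
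In this section we fix a decomposition of $C$ and record two necessary conditions for a curve to be a vanishing cycle. In Sections \ref{obstructions}--\ref{crit} the bundle $\LL$ is $8$-jet ample. We write $\Gamma=\Gamma(X,\LL)$ and $\pi=\pi_1(X)$. The map $\phi:\pi_1(C)\to\pi$ is onto by the Lefschetz hyperplane theorem.

Let $Z\to X$ be the complement of the zero section in $(K_X\otimes\LL)^{-1}$. For a surface $\Sigma$, let $\Tx\Sigma$ be its bundle of nonzero tangent vectors. Over the smooth locus of $C_f$, adjunction identifies $\Tx C_f$ with the restriction of $Z$. This gives a surjection
$$\Phi:\pi_1(\Tx C)\to\tilde\pi:=\pi_1(Z).$$
The class $\zeta$ of the fibre is central in $\tilde\pi$, and $\tilde\pi/\langle\zeta\rangle=\pi$.

Suppose $B\subseteq X$ is a coordinate ball on which $\LL$ is trivialised, so that $Z|_B=B\times\CC^*$. On $C_f\cap B$, a constant section of $Z|_B$ is the Hamiltonian vector field $\xi$ of $f$. The class of a loop of $\Tx(C_f\cap B)$ in $\pi_1(Z|_B)=\ZZ$ is therefore its winding number with respect to $\xi$.

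\begin{defn}
For a simple closed curve $c\subseteq C$, let $\vec c$ be the loop of its tangent vectors. We call $c$ \emph{admissible} if it is nonseparating and $\Phi(\vec c)=1$.
\end{defn}

This does not depend on an orientation of $c$. An admissible curve is null-homotopic in $X$.

Fix a point $p\in X$ with maximal ideal $\mm$, coordinates $(x_1,x_2)$ centred at $p$, and a trivialisation of $\LL$ near $p$. Consider the affine space
$$\VV=\{f\in H^0(X,\LL)\mid f\equiv x_1^2+x_2^5 \bmod \mm^6\}.$$
It is a translate of the space $\VV_0$ of sections vanishing to order at least $6$ at $p$. Let $\UU\subseteq\VV$ be the Zariski open set of those $f$ for which $p$ is the only singular point of $C_f$. For $q\ne p$ put $\VV_q=\{f\in\VV\mid f(q)=0\}$ and $\UU_q=\UU\cap\VV_q$. By $8$-jet ampleness, $\VV_q$ is a hyperplane in $\VV$. On this hyperplane, being singular at $q$ imposes two conditions, and being singular at a given point other than $p$ and $q$ imposes three. Hence $\UU_q$ is nonempty.

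Give $x_1,x_2$ the weights $5,2$. Every monomial in $\mm^6$ has weight greater than $10$, so $\VV$ is an equisingular family of $A_4$ singularities at $p$. Thus if $\KK\subseteq\VV$ is compact and convex, every small enough ball about $p$ is a Milnor ball for all $f\in\KK$ at once. The Milnor fibres form a bundle over $\KK$, which is trivial because $\KK$ is contractible.

Fix $f\in\UU$, and take $C$ to be the zero locus of $f-\epsilon h$, where $h$ is a section with $h(p)\neq0$ and $\epsilon$ is small. Then
$$C=C^\circ\cup S,$$
where $C^\circ$ is a copy of $C_f$ with a small neighbourhood of $p$ removed, and $S$ is the $A_4$ Milnor fibre. The surface $S$ has genus two and one boundary component. It is a neighbourhood of a chain of vanishing cycles $\delta_1,\delta_2,\delta_3,\delta_4$, and we put $\delta=\delta_4$. These are vanishing cycles for $\LL$, since $|\LL|$ induces a versal deformation of the singularity.

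We can smooth all the curves along a loop in $\UU$ simultaneously, and the Milnor fibres extend over the convex hull of the loop. So the monodromy of the loop is the identity on $S$, and we obtain a homomorphism
$$\rho:\pi_1(\UU)\to\Mod(C^\circ)\cap\Gamma.$$
Since $S$ lies in a ball, $\phi$ kills $\pi_1(S)$. Consequently $\phi$ is onto when restricted to $\pi_1(C^\circ)$, and $\Phi$ is onto when restricted to $\pi_1(\Tx C^\circ)$.

\begin{prop}\label{necessary}
If $c$ is a vanishing cycle, then $c$ is admissible and $\pi_1(C\setminus c)\to\pi$ is onto.
\end{prop}
\begin{proof}
Parallel transport along a loop of sections provides homotopies of the maps $C\to X$ and $\Tx C\to Z$. So $\Gamma$ preserves $\phi$ and $\Phi$ up to conjugation, and by Proposition \ref{orbit} it is enough to treat $\delta$. On the curve $x_1x_2=\epsilon$, the Hamiltonian field makes a constant angle with the vanishing circle. It follows that each $\delta_i$ has winding number zero with respect to $\xi$, and is admissible. The complement of $\delta$ contains $C^\circ$, which gives the second assertion.
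\end{proof}

\section{$\Gamma(X,\LL)$ contains handle pushes}
The aim of this section is to show that the monodromy can drag one end of a handle of $S$ along any loop in $\Tx C^\circ$ that dies in $\tilde\pi$.

Let $e\subseteq S$ be one of the two boundary components of a regular neighbourhood of $\delta_1\cup\delta_2\cup\delta_3$. It meets $\delta$ once, and it bounds a pair of pants together with $\delta_1$ and $\delta_3$. Let $e^+$ be the side of $e$ facing this pair of pants. Cut $C$ along $e$ and cap $e^+$ with a disc $D$. The curves $\delta_1$ and $\delta_3$ have winding number zero. By the Poincar\'e--Hopf theorem, $e$ has winding number $-1$ when oriented with the pair of pants on its left. Therefore
\begin{equation}\label{extends}
\xi\text{ extends over $D$ without zeros.}
\end{equation}

Choose an embedded arc $\alpha\subseteq S$ from $e^+$ to $\partial S$ whose interior misses $e\cup\delta$. Let $C^\bullet$ be the union of $C^\circ$ with a thin neighbourhood of $e^+\cup\alpha\cup\partial S$. It has two boundary components, $e$ and another curve $e'$, and $\delta\cap C^\bullet$ is a single arc from $e$ to $e'$. The surface $C^\bullet\cup D$ is $C^\circ$ with a collar attached, and we identify their fundamental groups using $\alpha$. Pushing $D$ along loops of tangent vectors gives a homomorphism
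$$\Push:\pi_1(\Tx C^\circ)\to\Mod(C^\bullet)\to\Mod(C).$$
We use three standard properties of this map; see \cite[Section 4.2]{FM}.
\begin{enumerate}
\item[(P1)] The push along the fibre is $T_e^{\pm1}$.
\item[(P2)] Let $c\subseteq C^\circ$ be a simple closed curve, joined to $e$ by an embedded arc in $C^\bullet$ whose interior misses $c$. Let $c'$ be the band sum of $e$ and $c$ along this arc. Then the push along the corresponding conjugate of $\vec c$ is $(T_cT_{c'}^{-1})^{\pm1}$.
\item[(P3)] Pushes act transitively on the isotopy classes of embedded arcs in $C^\bullet$ that join a given point of $e$ to a given point of $e'$. Indeed, $D$ can be dragged to $e'$ along one arc and back along another.
\end{enumerate}

\begin{lem}\label{pushlem}
If $\eta\in\pi_1(\Tx C^\circ)$ and $\Phi(\eta)=1$, then $\Push(\eta)\in\Gamma$.
\end{lem}

The proof uses two published results.

\medskip\noindent\emph{Nori's lemma} \cite[Lemma 1.5]{N}. Let $W\to Y$ be a smooth surjective morphism of smooth connected complex varieties with connected fibres. If $W_y$ is a general fibre, then $\pi_1(W_y)\to\pi_1(W)\to\pi_1(Y)\to1$ is exact.

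\medskip\noindent\emph{The theorem of Portilla Cuadrado--Salter} \cite[Theorem A]{PS}. Consider an isolated plane curve singularity, not of type $A_n$ or $D_n$, whose Milnor fibre has genus at least $5$. The monodromy group of its versal deformation is the group of mapping classes of the Milnor fibre that preserve $\xi$ up to homotopy relative to the boundary.

\begin{proof}[Proof of Lemma \ref{pushlem}]
Put $M=\Push^{-1}(\Gamma)$. Transport along paths in the connected space $\UU$ respects all the data in the statement, so we may choose the base point $f\in\UU$ as we please. There are four steps.

\medskip\noindent\emph{Step 1: reduction to curves through a point.}
Let
$$W=\{(f,v)\mid f\in\UU,\ v\in\Tx(C_f\setminus p)\}.$$
By equisingularity, $W\to\UU$ is a fibre bundle whose fibre is homotopy equivalent to $\Tx C^\circ$. Choose a point of $C_f\setminus p$ close to $p$, depending continuously on $f\in\VV$, and take the vector $\xi$ at that point. This defines a section $\sigma$ of the bundle, which may be taken as close to $p$ as we like. Hence
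$$\pi_1(W)=\pi_1(\Tx C^\circ)\rtimes\pi_1(\UU),$$
where $\pi_1(\UU)$ acts through $\rho$. For $\ell\in\pi_1(\UU)$ we have $\rho(\ell)\in\Gamma$ and
$$\Push(\rho(\ell)_*\eta)=\rho(\ell)\,\Push(\eta)\,\rho(\ell)^{-1}.$$
So $M$ is invariant, and $\tilde M=M\rtimes\pi_1(\UU)$ is a subgroup of $\pi_1(W)$ that meets $\pi_1(\Tx C^\circ)$ in $M$.

Adjunction gives a morphism $W\to Z|_{X\setminus p}$, and the target has fundamental group $\tilde\pi$. The variety $W$ is open in an affine bundle over this target, and the fibre over any point above $q$ is $\UU_q$. By Nori's lemma, for general $q$ the kernel of $\pi_1(W)\to\tilde\pi$ is the image of $\pi_1(\UU_q)$. This kernel contains $\ker\Phi$. It therefore suffices to show, for one general $q$, that the image of $\pi_1(\UU_q)$ lies in $\tilde M$.

\medskip\noindent\emph{Step 2: a worse singularity at $p$.}
By $8$-jet ampleness there is $G\in\VV_0$ such that $C_G$ has an ordinary sixfold point at $p$, is smooth elsewhere, and has $x_1=0$ as one of its tangent lines at $p$. The Jacobian ideal of $G$ contains $\mm^9$, so $|\LL|$ induces a versal deformation of this singularity. Its Milnor fibre has genus $10$.

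Choose a Milnor ball $B$ for $G$ and a small ball $\NN\subseteq H^0(X,\LL)$ about $G$. The curves defined by members of $\NN$ are smooth outside the interior of $B$ and transverse to $\partial B$, so the family is trivial outside $B$. If $C$ is a smooth member, then $S^+=C\cap B$ is a Milnor fibre. By the theorem of Portilla Cuadrado--Salter, $\Gamma$ contains every mapping class of $S^+$ that preserves $\xi$ relative to the boundary.

Suppose that a scalar multiple of $f\in\UU$ lies in $\NN$. Then the smoothing $C$ of $C_f$ contains nested subsurfaces $S\subseteq S^+$. We claim that
\begin{equation}\label{local}
\text{every loop $\eta$ in $\Tx(C^\circ\cap B)$ of winding number zero lies in $M$.}
\end{equation}
To see this, cut $S^+$ along $e$, cap $e^+$ with $D$, and extend $\xi$ using \eqref{extends}. The push along $\eta$ is the end of an isotopy of this surface that fixes its boundary. Pulling $\xi$ back by the isotopy gives a homotopy of nowhere zero vector fields. On $D$ this homotopy is a loop whose degree is, up to sign, the winding number of $\eta$. The degree is zero, so the homotopy can be made constant on $D$. Hence $\Push(\eta)$ preserves $\xi$ on $S^+$ relative to the boundary, which proves \eqref{local}.

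\medskip\noindent\emph{Step 3: a pencil with a base point near $p$.}
Fix $F\in\UU$. Choose $R$ so large that $G+F/s\in\NN$ for $|s|\ge R$ and $F+sG\in\UU$ for $|s|=R$. Let $\KK\subseteq\VV$ be a compact convex neighbourhood of $\{F+sG\mid |s|\le R\}$. Let $B_0\subseteq B$ be a Milnor ball for all members of $\KK$. There is an open neighbourhood $\Omega$ of $(F,G)$ in $\VV\times\VV_0$ such that every $(F',G')\in\Omega$ satisfies
$$G'+F'/s\in\NN\ \ (|s|\ge R),\qquad F'+sG'\in\KK\ \ (|s|\le R),$$
and $F'+sG'\in\UU$ for $|s|=R$.

Consider the set of points $q\ne p$ for which some $(F',G')\in\Omega$ has $F'(q)=G'(q)=0$. This set is open, because $\VV_0$ has no base point other than $p$. It contains all points $q=(x_1,x_2)$ of $C_F\setminus p$ close enough to $p$. Indeed, at such a point $|x_1|=O(|x_2|^{5/2})$. The leading form of $G$ is divisible by $x_1$, so $G(q)=o(|x_2|^6)$. Fix $G_1\in\VV_0$ with leading form $x_2^6$. Then
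$$G'=G-\frac{G(q)}{G_1(q)}\,G_1$$
vanishes at $q$ and tends to $G$ as $q$ tends to $p$ along $C_F$. So $(F,G')\in\Omega$ when $q$ is close to $p$.

We may therefore choose $q$ in the interior of $B_0$ that is general in the sense of Step 1. We may then choose $(F',G')\in\Omega$ so that $f_s=F'+sG'$ parametrises a general line in $\VV_q$. Let $A=\{s\in\CC\mid f_s\in\UU\}$. By Zariski's theorem, $\pi_1(A)\to\pi_1(\UU_q)$ is onto. We take $f=f_R$ as our base point, and \eqref{local} applies to it.

\medskip\noindent\emph{Step 4: the loops of the pencil.}
The circle $|s|=R$ lies in $A$. So $\pi_1(A,R)$ is generated by loops in $A_0=A\cap\{|s|\le R\}$ and loops in $A_1=A\cap\{|s|\ge R\}$. Put $B_1=B$. For $i=0,1$ and $s\in A_i$, the curve $C_{f_s}$ is transverse to $\partial B_i$. Hence the vectors based at points of $B_i$ form a subbundle $W_i$ of $W|_{A_i}$, with connected fibre.

Both subbundles contain the section $\sigma$. They also contain the section $\sigma_q$ given by the vector $\xi$ at $q$, which is the restriction to $A$ of the inclusion $\UU_q\to W$ of Step 1. Join $\sigma(f)$ to $\sigma_q(f)$ by a path $\tau$ in the fibre of $W_0$ over $s=R$. This fibre is contained in the corresponding fibre of $W_1$.

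Let $\ell$ be a loop in $A_i$. In $\pi_1(W_i)$ we can write
$$\tau\,\sigma_q(\ell)\,\tau^{-1}=\eta\,\sigma(\ell),$$
where $\eta$ is a loop in the fibre, and so a loop in $\Tx(C^\circ\cap B)$. Adjunction maps $W_i$ into $Z|_B=B\times\CC^*$, and it maps both $\sigma$ and $\sigma_q$ into the constant section. It follows that $\eta$ has winding number zero. By \eqref{local} we have $\eta\in M$, and so $\tau\sigma_q(\ell)\tau^{-1}\in\tilde M$. Thus the image of $\pi_1(\UU_q)$ lies in $\tilde M$, as Step 1 required.
\end{proof}

\section{Vanishing cycles in the complement of $S$}\label{crit}
We now show that for curves in $C^\circ$ the conditions of Proposition \ref{necessary} are sufficient. We use twice the fact that $T_d^{\pm1}T_c^{\pm1}(d)=c$, with equal signs, whenever $c$ and $d$ meet exactly once.

\begin{prop}\label{twists}
Let $\Lambda\subseteq\Mod(C)$ be a subgroup containing $T_\delta$, and let $c\subseteq C^\circ$ be a nonseparating curve. Suppose that $\Lambda$ contains the push along every conjugate of $\vec c$. Let $c'$ be the band sum of $e$ and $c$ along an arc that follows $\alpha$ and then stays in $C^\circ$. Then $T_c$ and $T_{c'}$ lie in $\Lambda$.
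\end{prop}
\begin{proof}
By (P2), $T_{c'}T_c^{-1}\in\Lambda$. The curve $\delta$ misses $c$ and meets $c'$ once. So $T_\delta\, T_{c'}T_c^{-1}\in\Lambda$ carries $\delta$ to $c'$. Hence $T_{c'}$ is conjugate to $T_\delta$ by an element of $\Lambda$, and both assertions follow.
\end{proof}

\begin{thm}\label{criterion}
Let $\LL$ be $8$-jet ample and let $c\subseteq C^\circ$ be admissible. Then $T_c\in\Gamma$. Moreover, $c$ is a vanishing cycle if and only if $\pi_1(C^\circ\setminus c)\to\pi$ is onto.
\end{thm}
\begin{proof}
The first assertion follows from Lemma \ref{pushlem} and Proposition \ref{twists}. Since $\phi$ kills $\pi_1(S)$, the groups $\pi_1(C\setminus c)$ and $\pi_1(C^\circ\setminus c)$ have the same image in $\pi$. So the condition is necessary by Proposition \ref{necessary}.

Suppose that the condition holds. Then $\Phi$ is onto when restricted to $\pi_1(\Tx(C^\circ\setminus c))$. We first construct a vanishing cycle that meets $c$ once.

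Since $c$ is nonseparating, there is an embedded arc in $C^\bullet$ that crosses $c$ exactly once and has the same endpoints as $\delta\cap C^\bullet$. By (P3), some push $\Push(\eta_2)$ carries $\delta\cap C^\bullet$ to this arc. Choose a loop $\eta_1$ in $\Tx(C^\circ\setminus c)$ with $\Phi(\eta_1\eta_2)=1$. By Lemma \ref{pushlem}, the curve
$$d=\Push(\eta_1)\Push(\eta_2)(\delta)$$
is a vanishing cycle. The class $\Push(\eta_1)$ is supported in $C^\bullet\setminus c$. So $d$ meets $c$ exactly once, and $d\cap C^\bullet$ is a single arc from $e$ to $e'$.

Let $c'$ be the band sum of $e$ and $c$ along the part of this arc between them. The curve $d$ enters the pair of pants bounded by $e$, $c$ and $c'$ through $e$, and leaves it through $c$. It is therefore disjoint from $c'$. As $c$ is admissible, (P2) and Lemma \ref{pushlem} give $T_cT_{c'}^{-1}\in\Gamma$. Hence
$$c=T_d\,T_c\,T_{c'}^{-1}(d)$$
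lies in the $\Gamma$-orbit of $d$, and is a vanishing cycle.
\end{proof}

\section{A normal form for $C^\circ$}\label{normal}
In this section we show that, for high powers of $\LL$, all of $C^\circ$ except one handle can be made to map into a prescribed subgroup of $\pi$.

\begin{defn}
A \emph{marked surface} is a compact connected oriented surface $\Sigma$ with one boundary component and a base point on it, together with a homomorphism $\phi:\pi_1(\Sigma)\to\pi$ that kills the boundary. It is \emph{full} if $\phi$ is onto.
\end{defn}

For instance, $C^\circ$ is a full marked surface. We consider marked surfaces up to orientation-preserving homeomorphisms that respect the markings. Boundary connected sum, written $+$, is then associative and commutative. Capping the boundary gives a class $[\Sigma]\in H_2(\pi,\ZZ)$, which is additive. Conjugating the marking of a full surface does not change its isomorphism class, because the conjugation can be realised by pushing the boundary.

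For $h\in\pi$, let $E(h)$ be a one-holed torus whose standard generators $a,b$ are marked by $1,h$. Put $E=E(1)$. Note that $[E(h)]=0$.

Let $\lambda\in\pi_1(\Sigma)$. Cutting $\Sigma+E(h)$ along $a$ and pushing one of the two new boundary components around $\lambda$ gives a homeomorphism $k_\lambda$ that preserves the curve $a$. With a suitable choice of direction, and modulo the normal closure of $a$, it fixes $\pi_1(\Sigma)$ and sends $b$ to $b\lambda$. Thus $k_\lambda$ is an isomorphism
\begin{equation}\label{slide}
\Sigma+E(h\,\phi(\lambda))\cong\Sigma+E(h).
\end{equation}
In particular, if we attach to a full surface $\Sigma$ a tube whose meridian is marked trivially, the result is $\Sigma+E$.

\begin{prop}[\cite{L,Z}]\label{stable}
If $\Sigma$ and $\Sigma'$ are full and $[\Sigma]=[\Sigma']$, then $\Sigma+mE\cong\Sigma'+m'E$ for some $m,m'\ge0$.
\end{prop}
\begin{proof}
Oriented bordism agrees with homology in degree two. So the capped surfaces are joined by a connected oriented cobordism that maps to $K(\pi,1)$. Choose a handle decomposition of it with only $1$-handles and $2$-handles. The middle level is obtained from either end by attaching tubes whose meridians bound discs in the cobordism. By \eqref{slide}, it is isomorphic to both $\Sigma+mE$ and $\Sigma'+m'E$, for suitable $m$ and $m'$.
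\end{proof}

\begin{prop}\label{normalform}
Let $H\subseteq\pi$ be a finitely generated subgroup such that $H_2(H,\ZZ)\to H_2(\pi,\ZZ)$ is onto, and let $t\in\pi$ satisfy $\langle H,t\rangle=\pi$. Let $\LL$ be ample. For all large $r$, the surface $C^\circ$ associated with $\LL^{\otimes r}$, for a suitable trivialisation at $p$, satisfies
$$C^\circ\cong Y+E(t)+E,\qquad\text{where }\phi(\pi_1(Y))=H.$$
\end{prop}
\begin{proof}
Choose $r_0$ so that $\LL^{\otimes j}$ is $8$-jet ample for all $j\ge r_0$. Write $r=j+nr_0$ with $r_0\le j<2r_0$. For each of these finitely many $j$, fix a section $f_0$ in the space $\UU$ for $\LL^{\otimes j}$, and let $\Sigma_j$ be the associated full surface $C^\circ$. Let $\Sigma_*$ be a smooth member of $|\LL^{\otimes r_0}|$ with a disc removed. It is full, and its isomorphism class does not depend on the member.

Let $f_1,\dots,f_n$ be general sections of $\LL^{\otimes r_0}$. Use $f_1\cdots f_n$ to trivialise $\LL^{\otimes nr_0}$ near $p$. Then $f_0f_1\cdots f_n$ lies in the space $\VV$ for $\LL^{\otimes r}$. Away from $p$ its zero locus has only nodes, and there are at least $n+n(n-1)/2$ of them. Passing to a nearby member of $\UU$ replaces each node by a tube whose meridian is null-homotopic in $X$. It takes $n$ tubes to connect the components, and \eqref{slide} applies to the others. So
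$$C^\circ\cong\Sigma_j+n\Sigma_*+mE,\qquad m\ge n(n-1)/2.$$

Let $\Sigma$ be one of the finitely many surfaces $\Sigma_j$, $\Sigma_*$. By hypothesis there is a marked surface $Y_\Sigma$ with $[Y_\Sigma]=[\Sigma]$ whose marking takes values in $H$. After adding handles $E(h)$ for generators $h$ of $H$, we may assume that the image is exactly $H$. Then $Y_\Sigma+E(t)$ is full. By Proposition \ref{stable} there is an $m_0$, independent of $r$, such that for each of these surfaces
$$\Sigma+m_0E\cong Y_\Sigma+E(t)+m_\Sigma E\qquad\text{for some }m_\Sigma\ge0.$$

For large $r$ we have $m>(n+1)m_0$. Then $C^\circ$ is a sum of surfaces $Y_\Sigma$, of $n+1$ copies of $E(t)$, and of at least one copy of $E$. By \eqref{slide}, $E(t)+E(t)\cong E(t)+E$. So we may reduce to a single copy of $E(t)$, and absorb all but one copy of $E$ into $Y$.
\end{proof}

\section{Undecidability}\label{undec}
This section contains the proof of Theorem \ref{undecidable}. By the Novikov--Boone theorem we may fix a finitely presented group $K_0$ with unsolvable word problem. The letter $w$ will denote a word in its generators.

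We use the following lemma of Miller \cite[Lemma 3.6]{M2}. Let $K$ be given by a finite presentation, and let $z$ be a word in its generators. One can add three generators and finitely many relations, depending only on the generating set of $K$ and on $z$, so that the resulting group $Q(K,z)$ has these properties: it is generated by two elements, it is the normal closure of $z$, and it contains $K$ if $z\ne1$ in $K$.

\begin{prop}\label{groups}
Let $\pi=A_1\times A_2$ be finitely generated, and suppose that there are surjections $\beta_i:A_i\to F_2$. Then there are a finitely generated subgroup $H\subseteq\pi$, an element $t\in\pi$, and elements $h_w\in\pi$ computable from $w$, such that:
\begin{enumerate}
\item $\langle H,t\rangle=\pi$;
\item $\langle H,h_w\rangle=\pi$ if and only if $w=1$ in $K_0$;
\item $H_j(H,\ZZ)\to H_j(\pi,\ZZ)$ is onto for $j=1,2$.
\end{enumerate}
\end{prop}
\begin{proof}
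Let $K=K_0*\langle y_1\rangle*\langle y_2\rangle$, where $y_1,y_2$ have infinite order. Put $z=[y_1,y_2]$ and $Q=Q(K,z)$. The group $Q$ is finitely presented. It is the normal closure of a commutator, so it is perfect.

Adding the relation $y_1=w$ turns $K$ into $K_w=K_0*\langle y_2\rangle$, and turns $Q$ into $Q(K_w,z)$. In $K_w$ the element $z=[w,y_2]$ is trivial exactly when $w=1$. Hence $y_1^{-1}w$ normally generates $Q$ if and only if $w=1$ in $K_0$.

Compose the maps $\beta_i$ with a fixed surjection $F_2\to Q$ to obtain $\psi_i:A_i\to Q$, and let $N_i=\ker\psi_i$. Define
$$H=\{(g_1,g_2)\in\pi\mid\psi_1(g_1)=\psi_2(g_2)\}.$$
This group surjects onto both factors, and the kernel of $H\to A_1$ is $1\times N_2$. Since $Q$ is finitely presented, $N_2$ is the normal closure in $A_2$ of a finite set. That set, together with lifts to $H$ of finite generating sets of $A_1$ and $A_2$, generates $H$.

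For $g\in A_2$, the group $\langle H,(1,g)\rangle$ contains the normal closure of $(1,g)$, because $H$ surjects onto $A_2$. It is therefore the fibre product of $A_1$ and $A_2$ over $Q/\langle\!\langle\psi_2(g)\rangle\!\rangle$. So it equals $\pi$ exactly when $\psi_2(g)$ normally generates $Q$. Let $t$ and $h_w$ be lifts to $1\times A_2$ of $z$ and $y_1^{-1}w$. This gives (1) and (2).

Since $Q$ is perfect, $N_i$ surjects onto $H_1(A_i)$. As $N_1\times N_2\subseteq H$, this proves (3) for $j=1$. It also shows that the image of $H_2(H)$ contains the middle summand of
$$H_2(\pi)=H_2(A_1)\oplus\big(H_1(A_1)\otimes H_1(A_2)\big)\oplus H_2(A_2).$$
Choose a homomorphism $\gamma:F_2\to A_2$ splitting $\beta_2$. Then $g\mapsto(g,\gamma\beta_1(g))$ maps $A_1$ into $H$. The induced map $H_2(A_1)\to H_2(\pi)$ has first component the identity. Its last component is zero, since it factors through $H_2(F_2)=0$. So the image of $H_2(H)$ contains the first summand, and by symmetry it contains the last.
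\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
Take $H$, $t$ and $h_w$ from Proposition \ref{groups}. For large $r$, Proposition \ref{normalform} gives
$$C^\circ=\Sigma+E,\qquad \Sigma=Y+E(t),\qquad\phi(\pi_1(Y))=H.$$
Let $a_1,b_1$ be the standard curves of $E(t)$, so that $\phi(a_1)=1$ and $\phi(b_1)=t$. Let $a_2,b_2$ be standard curves of $E$.

We may assume that $a_2$ is admissible. Indeed, $\phi$ is trivial on $E$, so $E$ has a framing for which $\Phi(\vec c)=\zeta^{\omega(c)}$, where $\omega$ is the winding number. Twisting one standard curve about the other adds $\pm$ the winding number of the second to that of the first. The Euclidean algorithm then produces a standard pair with $\omega(a_2)=0$.

For $\lambda\in\pi_1(\Sigma)$, let $k_\lambda$ be the homeomorphism of \eqref{slide}, which pushes one side of $a_2$ around $\lambda$. Put
$$c_\lambda=k_\lambda(a_1)\subseteq C^\circ.$$
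This is a nonseparating simple closed curve, and it can be computed from a word for $\lambda$. We determine its two invariants.

First, $\phi\circ(k_\lambda)_*$ is the marking of $Y+E(t)+E(\phi(\lambda))$. The group $\pi_1(C^\circ\setminus a_1)$ is generated by $\pi_1(Y)$, $a_2$, $b_2$ and two conjugates of $a_1$. Hence $\phi(c_\lambda)=1$ and
\begin{equation}\label{complement}
\phi(\pi_1(C^\circ\setminus c_\lambda))=\langle H,\phi(\lambda)\rangle.
\end{equation}

Second, let $\nu(\lambda)$ be the algebraic intersection number of $\lambda$ with $a_1$, and write $\Phi(\vec a_1)=\zeta^{n_0}$. We claim that there is a fixed sign $\varepsilon$ with
\begin{equation}\label{winding}
\Phi(\vec c_\lambda)=\zeta^{\,n_0+\varepsilon\nu(\lambda)}.
\end{equation}
Cap the moving side of $a_2$ with a disc. In the capped surface $a_1$ is isotopic to $c_\lambda$, by an isotopy that sweeps across the disc $\pm\nu(\lambda)$ times, counted with signs. Each crossing replaces the curve by its band sum with $a_2$. The tangent lifts of the three boundary curves of a pair of pants, suitably based and oriented, have product the inverse of the fibre. Since $\Phi(\vec a_2)=1$, each crossing multiplies the value of $\Phi$ by $\zeta$ or $\zeta^{-1}$, according to its direction. This proves \eqref{winding}.

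Since $H$ surjects onto $H_1(\pi)$, we can write $t=h\kappa$ with $h\in H$ and $\kappa\in[\pi,\pi]$. Lift $h$ to $\tilde h\in\pi_1(Y)$. As $\Sigma$ is full, we can lift $\kappa$ to an element $\tilde\kappa$ of the commutator subgroup of $\pi_1(\Sigma)$. Then $\lambda_*=b_1(\tilde h\tilde\kappa)^{-1}$ satisfies $\phi(\lambda_*)=1$ and $\nu(\lambda_*)=\pm1$.

All the choices so far amount to a finite amount of data, independent of $w$. Given $w$, compute a word $\mu_w\in\pi_1(\Sigma)$ with $\phi(\mu_w)=h_w$. Compute the integer $j$ for which $\lambda_w=\mu_w\lambda_*^{\,j}$ satisfies $n_0+\varepsilon\nu(\lambda_w)=0$, and put $c_w=c_{\lambda_w}$.

By \eqref{winding} the curve $c_w$ is admissible. It is therefore null-homotopic in $X$, and $T_{c_w}\in\Gamma(X,\LL^{\otimes r})$ by Theorem \ref{criterion}. By the same theorem, \eqref{complement} and Proposition \ref{groups},
$$c_w\text{ is a vanishing cycle}\iff\langle H,h_w\rangle=\pi\iff w=1\text{ in }K_0.$$
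An algorithm recognising the vanishing cycles among the curves $c_w$ would solve the word problem in $K_0$.
\end{proof}

\section{Surjectivity onto quotients of the mapping class group}
We return to the notation of Sections \ref{obstructions}--\ref{crit} and prove Theorem \ref{dense}.

\begin{prop}\label{everything}
If a subgroup $\Lambda\subseteq\Mod(C)$ contains $\Gamma$ and the image of $\Push$, then $\Lambda=\Mod(C)$.
\end{prop}
\begin{proof}
We use the standard generating sets of \cite[Section 4.4]{FM}. By (P1), $\Lambda$ contains $T_e$. The twists about $\delta_1,\dots,\delta_4$ and $e$ are the Humphries generators of $\Mod(S)$, so $\Mod(S)\subseteq\Lambda$. By Proposition \ref{twists}, $\Lambda$ contains the twists about all nonseparating curves in $C^\circ$. These generate $\Mod(C^\circ)$, since $C$ contains a subsurface of genus $10$ and so $C^\circ$ has genus at least $8$.

Proposition \ref{twists} also gives the twist about a band sum of a nonseparating curve in $S$ with a nonseparating curve in $C^\circ$, along an arc that crosses $\partial S$ once. By the change of coordinates principle, all such band sums are equivalent under $\Mod(S)\times\Mod(C^\circ)$. The Lickorish generators of $\Mod(C)$ can be chosen to consist of twists in $S$, twists in $C^\circ$, and the twist about one such band sum. So $\Lambda=\Mod(C)$.
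\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
In parts (1) and (2) we have $H_1(X,\ZZ)=0$. The Gysin sequence of $Z\to X$ then identifies $H_1(\tilde\pi)$ with the cokernel of $c_1(K_X\otimes\LL):H_2(X,\ZZ)\to\ZZ$. This cokernel is zero, so $\tilde\pi$ is perfect.

For (1), a finite quotient of $\tilde\pi$ is generated by the image of $\zeta$, since $\pi$ has no nontrivial finite quotient. It is thus cyclic and perfect, hence trivial. So $\tilde\pi$ has no proper subgroup of finite index. Let $\Lambda\subseteq\Mod(C)$ be a subgroup of finite index containing $\Gamma$. Then $\Push^{-1}(\Lambda)$ has finite index in $\pi_1(\Tx C^\circ)$, and contains $\ker\Phi$ by Lemma \ref{pushlem}. It is therefore the whole group. By Proposition \ref{everything}, $\Lambda=\Mod(C)$, and (1) follows.

For (2), pushes fix the class $[e]\in H_1(C,\ZZ)$ and act trivially on $[e]^\perp/\langle[e]\rangle$. So they act on homology through a unipotent group. The image of the Torelli group in $\Mod(C)/J_k$ is nilpotent, so the image of $\Push$ in $\Mod(C)/J_k$ is solvable. Let $N=\Push^{-1}(J_k)$. The quotient of $\pi_1(\Tx C^\circ)$ by $N\cdot\ker\Phi$ is solvable. It is also a quotient of the perfect group $\tilde\pi$, and so it is trivial. By Lemma \ref{pushlem}, the group $\Gamma J_k$ contains the image of $\Push$. Proposition \ref{everything} gives $\Gamma J_k=\Mod(C)$.

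For (3), the curve $\Push(\eta)(\delta)$ represents in $\pi$ a conjugate of the image of $\eta^{\pm1}$. If $\Push(\eta)\in\Gamma$, this curve is a vanishing cycle, so $\eta$ is trivial in $\pi$. Thus $\Push^{-1}(\Gamma)$ lies in the kernel of the surjection $\pi_1(\Tx C^\circ)\to\pi$. When $\pi$ is infinite this kernel has infinite index, and hence so does $\Gamma$.
\end{proof}

It remains to deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{cor1}]
Write $\Gamma=\Gamma(X,\LL^{\otimes r})$ and fix a finite generating set for it. We know that $T_{c_w}\in\Gamma$, and the word problem in $\Mod(C)$ is solvable. So a search will express $T_{c_w}$ in these generators. By Proposition \ref{orbit}, $T_{c_w}$ is conjugate to $T_\delta$ in $\Gamma$ if and only if $c_w$ is a vanishing cycle. This proves (1).

A bound as in (2) would reduce the recognition of vanishing cycles to a finite search, contradicting Theorem \ref{undecidable}.

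For (3), recall that $\Mod(C)$ is finitely presented. So we can list its homomorphisms $\theta$ to finite groups, and test for each whether $\theta(T_{c_w})$ is conjugate to $\theta(T_\delta)$ in $\theta(\Gamma)$. If (3) were false, this test would fail for some $\theta$ whenever $c_w$ is not a vanishing cycle. Running it alongside an enumeration of the vanishing cycles would decide whether $c_w$ is one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By \cite[Theorem 1]{HW}, there is a smooth projective surface whose fundamental group is infinite and has no nontrivial finite quotient. Let $X$ be its blow-up at a point. Then $X$ has the same fundamental group, so $H_1(X,\ZZ)=0$, and $\mathrm{Pic}(X)$ is a primitive sublattice of $H^2(X,\ZZ)$ of rank at least two. Choose line bundles $\LL_1,\LL_2$ that form part of a basis of $\mathrm{Pic}(X)$, with $\LL_1$ ample. For large $n$ the bundle
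$$\LL=\LL_1^{\otimes n}\otimes\LL_2\otimes K_X^{-1}$$
is $8$-jet ample, and $K_X\otimes\LL$ is primitive. All three parts of Theorem \ref{dense} apply.
\end{proof}

\end{document}
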